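\documentclass[preprint,tightenlines,aps,prd,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\MRS}{{\text{MRS}}}
\newcommand{\PV}{{\text{PV}}}
\newcommand{\pole}{{\text{pole}}}
\newcommand{\MSbar}{{\ensuremath{\overline{\rm MS}}}}
\newcommand{\mbar}{{\overline{m}}}
\newcommand{\Lambdabar}{{\overline{\Lambda}}}
\newcommand{\order}{\text{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Minimal Renormalon Subtraction to All Orders in the Heavy-quark Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal renormalon-subtracted (MRS) mass removes the leading ambiguity of the pole mass without introducing a scale.
We extend it to a mass that is free of every infrared renormalon ambiguity, order by order in $\Lambda/m_Q$.
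Under the usual assumptions on Borel transforms in heavy-quark effective theory, we prove that the extension is real, is independent
of the renormalization scale, and is compatible with products and with operator mixing.
It also exists at the exponents for which the original definition is singular.
We then make it explicit through order $\Lambda^3/m_Q^2$, which requires the structure of the pole-mass renormalon at $u=3/2$.
Without heavy-quark loops this singularity has three exponents, and we obtain their separate normalizations at large~$\beta_0$.
The same calculation reproduces a known three-loop logarithm of a light-quark mass.
Finally, we settle in the large-$\beta_0$ limit the conjecture that a convergent series remains once all renormalons are subtracted.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The masses of the charm and bottom quarks have to be inferred from the hadrons that contain them.
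One of the most precise methods computes heavy-light meson masses in lattice QCD over a range of quark masses and fits them to the
expansion of heavy-quark effective theory (HQET)~\cite{Bazavov}.
For the spin-averaged mass, this expansion reads
\begin{equation}
    M_B = m_Q + \Lambdabar + \frac{\mu_\pi^2}{2m_Q} + \frac{1}{m_Q^2}\sum_a \rho_a k_a + \order(m_Q^{-3}),
    \label{eq:MB}
\end{equation}
where $\Lambdabar$, $\mu_\pi^2$, and $\rho_a$ are matrix elements, the $k_a$ are Wilson coefficients, and $m_Q$ is the pole mass.
The series relating the pole mass to a short-distance mass has infrared renormalons~\cite{Bigi,BB}.
Its Borel sum is therefore ambiguous by terms of order $\Lambda$, $\Lambda^2/m_Q$, $\Lambda^3/m_Q^2$, and so on, where
$\Lambda=\Lambda_\MSbar$.
The matrix elements carry compensating ambiguities, so the terms of Eq.~(\ref{eq:MB}) have no separate meaning until a prescription
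is given.

Brambilla, Komijani, Kronfeld, and Vairo~\cite{BKKV} gave such a prescription for the first two terms, building on
Refs.~\cite{Pineda,Komijani}.
They stop the Borel integral of the leading renormalon at its branch point and assign the rest to the residual mass of HQET.
The resulting minimal renormalon-subtracted (MRS) mass has no subtraction scale and has the asymptotic expansion of the pole mass.
It leaves the higher ambiguities in place, however, and it is singular when the exponent of the renormalon is a non-negative integer.
Reference~\cite{BKKV} posed the removal of all higher renormalons as an open problem, and conjectured that the series left over might
converge.

The closest later work is that of Kronfeld~\cite{Kronfeld}, who extended MRS to a finite list of power corrections and to a power
correction with an anomalous dimension.
There the coefficient of each power is treated as given.
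In HQET these coefficients have renormalons of their own.
The coefficient of $\mu_\pi^2$, for instance, is the inverse of the very mass that is being defined, so the subtractions at different
orders are coupled.

Other approaches reach beyond the leading renormalon in different ways.
The extended kinetic mass~\cite{Mannel} depends on a cutoff.
The principal-value (PV) mass~\cite{ALP,HST} does not, but the principal value of a product is not the product of the principal
values.
\'Ecalle's median summation~\cite{Ecalle,AS} does respect products, but it does not reduce to the MRS prescription.
On the side of the renormalons themselves, the form of the singularity at $u=1/2$ is known exactly~\cite{Beneke94}, and the one at
$u=1$ is tied to $\mu_\pi^2$~\cite{Neubert96,Beneke21}.
The singularity at $u=3/2$ has been analyzed for the static potential~\cite{ST}, but for the pole mass it is, to our knowledge, known
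only as a single pole in the large-$\beta_0$ limit~\cite{BB}.

In this paper we construct the MRS mass and the MRS matrix elements to all orders in $\Lambda/m_Q$.
The construction rests on two assumptions, stated in Sec.~\ref{sec:mass}.
They are the all-order form of those made for the leading renormalon in Ref.~\cite{BKKV}, and, like those, they have not been proved
in QCD.
Section~\ref{sec:mass} derives the new mass and its properties.
Section~\ref{sec:three} determines the structure of the renormalon at $u=3/2$ and tests the calculation against a three-loop result.
Section~\ref{sec:synthesis} joins the two into explicit formulas and examines the conjecture on convergence.
Section~\ref{sec:summary} summarizes and lists what remains open.

\section{All-order minimal-renormalon-subtracted mass}
\label{sec:mass}

Let $\mbar$ be the \MSbar\ mass at its own scale, and let $\alpha$ be the coupling at that scale in the geometric
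scheme~\cite{BKKV}, $d\alpha/d\ln\mu^2=-\beta_0\alpha^2/(1-\beta_1\alpha/\beta_0)$.
We use the variables
\begin{equation}
    y = \frac{1}{2\beta_0\alpha}, \qquad b = \frac{\beta_1}{2\beta_0^2}, \qquad
    \epsilon = \frac{\Lambda}{\mbar} = (2y)^b e^{-y}.
\end{equation}
The pole mass is $\mbar f$, where $f=1+\sum_n r_n\alpha^{n+1}$ is a formal series.
The Borel transform $\cB$ maps $y^\kappa$ to $z^{-\kappa-1}/\Gamma(-\kappa)$, and $z=2u$.

To all orders, the mass of a heavy-light hadron $H$ has the expansion
\begin{equation}
    \frac{M_H}{\mbar} = \sum_i o_i e_i, \qquad e_i = \epsilon^{p_i} c_i(y).
    \label{eq:hqet}
\end{equation}
The numbers $o_i$ are matrix elements in units of $\Lambda$, including those of time-ordered products.
The $c_i$ are renormalization-group-invariant Wilson coefficients.
Each is $y^{-\psi_i}$ times a series in $1/y$, with powers of $\ln y$ if the anomalous dimensions require them.
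The first terms are $e_0=f$ with $o_0=1$, $e_1=\epsilon$, and $e_2=\epsilon^2/f$, the last being exact by reparametrization
invariance~\cite{LM}.
We denote the span of the $e_i$ by $W$, take the $e_i$ to be a real basis of it, and call
\begin{equation}
    \kappa_i = p_i b - \psi_i
\end{equation}
the exponent of $e_i$.

Our first assumption is analytic.
\begin{itemize}
\item[(A)] The Borel transforms of the series in Eq.~(\ref{eq:hqet}) converge near the origin and grow at most exponentially along
rays just above and below the positive axis.
They can be continued along that axis, passing each positive integer on either side.
Their singularities there are finite sums of powers and logarithms times holomorphic functions, and these functions again have all of
the properties just listed.
\end{itemize}
Let $\cA$ be the algebra of formal sums $\varphi=\sum_{p\ge0}e^{-py}\varphi_p$, where each $\varphi_p$ is a finite sum of terms
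$y^\kappa(\ln y)^j h$ and $h$ is a series in $1/y$ that obeys (A).
We call $p$ the order.
Let $\cS_\pm$ be the Borel sums taken above and below the axis, applied to each $\varphi_p$.
An equation between such sums is meant to hold up to $\order(e^{-Ny})$ for every~$N$.

We use the following standard facts of resurgence theory~\cite{Ecalle,Sauzin}.
The maps $\cS_\pm$ are injective, preserve products, and are exchanged by complex conjugation.
They commute with $\partial_y$ and with every substitution $y\to g(y)$ for which $g(y)-y$ is a convergent series in $1/y$.
They are related by the Stokes automorphism,
\begin{equation}
    \cS_+ = \cS_- e^{D},
    \label{eq:stokes}
\end{equation}
where $D$, the sum of the alien derivatives, is a derivation: $D(\varphi\chi)=(D\varphi)\chi+\varphi D\chi$.
It raises the order by at least one, commutes with $\partial_y$ and with the substitutions above, and annihilates $e^{-y}$,
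$y^\kappa$, $\ln y$, and all convergent series.

Our second assumption is the cancellation of renormalons in HQET~\cite{BB,LMS,NS}.
\begin{itemize}
\item[(B)] The ambiguity of each Wilson coefficient can be absorbed into the matrix elements of operators of higher dimension.
That is, $DW\subset W$.
\end{itemize}

To see how to proceed, consider the original definition.
It writes the lateral sums of the pole mass as $m_\pm=m_\MRS+\delta m_\pm$, with~\cite{BKKV}
\begin{equation}
    \delta m_\pm = -e^{\pm i\pi b}\,\frac{R_0\Gamma(-b)}{2^{1+b}\beta_0}\,\Lambda ,
    \label{eq:deltam}
\end{equation}
where $R_0$ normalizes the leading renormalon.
Thus $\delta m_+=\lambda\,\delta m_-$ with $\lambda=e^{2\pi ib}$, and, at first order,
\begin{equation}
    \frac{m_\MRS}{\mbar} = \cS_-\left(1+\frac{D}{1-\lambda}\right)f = \cS_+\left(1+\frac{\lambda D}{1-\lambda}\right)f .
    \label{eq:first}
\end{equation}
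The number $\lambda$ is the factor that $\epsilon$ acquires when $y$ is taken once around the origin.
This observation suggests introducing the formal monodromy $\cM$, the automorphism of $\cA$ defined by
\begin{equation}
    \cM\, e^{-py} y^\kappa(\ln y)^j h = e^{2\pi i\kappa}\, e^{-py} y^\kappa(\ln y+2\pi i)^j h .
\end{equation}
It commutes with $\partial_y$ and with the substitutions $y\to g(y)$.
It also maps $W$ to itself, because the Wilson coefficients of each dimension form a fundamental system of solutions of a linear
renormalization-group equation whose coefficients are power series in $1/y$.

We give the term $e^{-py}y^\kappa(\ln y)^jh$ the grade $\kappa$ modulo integers, and we say that an operator has grade $\kappa$ if it
shifts all grades by~$\kappa$.
Grades add under multiplication, so the components of definite grade of a derivation are again derivations.
An operator is called resonant if it has grade zero, and nonresonant if its component of grade zero vanishes.

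For any operator $X$, write $X'=\cM X\cM^{-1}$.
If $X$ has grade $\kappa$ and there are no logarithms, then $X'=e^{2\pi i\kappa}X$.
In general $X'=e^{2\pi i\kappa}(1+\mathcal{N})X$, where $\mathcal{N}$ comes from the shift of $\ln y$.
Since only polynomials in $\ln y$ occur, $(\mathcal{N}^kX)\varphi$ vanishes through any given order when $k$ is large enough.
Hence the map $X\mapsto X-X'$ can be inverted on nonresonant operators, by a geometric series in $\mathcal{N}$ that terminates.

Equation~(\ref{eq:first}) has the form $\cS_-(1+X)=\cS_+(1+X')$.
To preserve products we replace $1+X$ with the exponential of a derivation, and to allow for $\lambda=1$ we add a resonant factor.
We thus look for order-raising derivations $X$ and $Z$, with $X$ nonresonant and $Z$ resonant, such that%
\footnote{Equation~(\ref{eq:normal}) brings $e^D\cM$ to a normal form in the sense of Poincar\'e and Dulac~\cite{Arnold}.
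Products of Stokes factors and the formal monodromy are classical in the theory of differential equations~\cite{MR}.}
\begin{equation}
    e^D = e^{X} e^{Z} e^{-X'} .
    \label{eq:normal}
\end{equation}

This equation has exactly one solution.
For any trial pair, the defect
\begin{equation}
    E = D - \ln\left(e^{X} e^{Z} e^{-X'}\right) = D - (X-X') - Z - \text{commutators}
    \label{eq:defect}
\end{equation}
is a derivation, by the Baker-Campbell-Hausdorff formula.
Suppose that $E$ raises the order by at least $p$, and split it into its nonresonant and resonant parts, $E=E_n+E_r$.
Add $E_r$ to $Z$, and add to $X$ the nonresonant solution $\xi$ of $\xi-\xi'=E_n$.
The linear terms in Eq.~(\ref{eq:defect}) then cancel the old defect, while the commutators change only at order $p+1$ and beyond.
Starting from $X=Z=0$, this recursion yields a solution.
If two solutions first differed at order $p$, their differences would satisfy $(\delta X-\delta X')+\delta Z=0$ at that order.
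The two terms are respectively nonresonant and resonant, so $\delta X=\delta Z=0$ there, which is a contradiction.

The recursion uses only $D$, $\cM$, commutators, and the projections onto grades.
On any given element, and through any given order, these projections are polynomials in~$\cM$.
Consequently, $X$ and $Z$ commute with $\partial_y$ and with the substitutions $y\to g(y)$, they map $W$ to itself, and they
annihilate $\epsilon$ and all convergent series.

We can now state our main result.
Define the summation
\begin{equation}
    \cS \equiv \cS_- e^{X} e^{Z/2} = \cS_+ e^{X'} e^{-Z/2},
    \label{eq:S}
\end{equation}
the two forms being equal by Eqs.~(\ref{eq:stokes}) and~(\ref{eq:normal}), and define the mass
\begin{equation}
    m_\MRS \equiv \mbar\, \cS f .
    \label{eq:mMRS}
\end{equation}
By Eq.~(\ref{eq:first}), this mass agrees with that of Ref.~\cite{BKKV} up to $\order(\Lambda^2/\mbar)$ when $b$ is not an integer.
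It has the asymptotic expansion of the pole mass, because $X$ and $Z$ raise the order.
Under (A) and (B), and for all values of $b$ and of the anomalous dimensions, it has the following four properties to all orders in
$\Lambda/\mbar$.

First, it is real and unambiguous.
Let a star denote the complex conjugate of an operator.
Then $\cM^*=\cM^{-1}$ and, from Eq.~(\ref{eq:stokes}), $D^*=-D$.
Conjugating and inverting Eq.~(\ref{eq:normal}) gives
\begin{equation}
    e^D = e^{Y} e^{-Z^*} e^{-Y'}, \qquad Y = \cM^{-1}X^*\cM .
\end{equation}
Uniqueness implies $Y=X$ and $Z^*=-Z$, and hence $X^*=X'$.
Complex conjugation therefore exchanges the two forms in Eq.~(\ref{eq:S}), so $\cS$ is real and is the same from either side of the
axis.

Second, the prescription respects products and derivatives,
\begin{equation}
    \cS(\varphi\chi) = (\cS\varphi)(\cS\chi), \qquad \cS\,\partial_y\varphi = \partial_y\,\cS\varphi ,
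    \label{eq:product}
\end{equation}
because every factor in Eq.~(\ref{eq:S}) does.
In particular, the sum of the series for $1/m_\pole$ is $1/m_\MRS$.
Every algebraic relation among Wilson coefficients, such as those of reparametrization invariance, survives the summation.

Third, the mass does not depend on the renormalization scale.
The coupling at the scale $s\mbar$ is given by the solution of $g-b\ln g=y-b\ln y+\ln s$, and $g(y)-y$ is analytic in $1/y$ by the
implicit function theorem.
Since $\cS_-$, $X$, and $Z$ commute with such substitutions, $\cS(\varphi\circ g)=(\cS\varphi)\circ g$.
The same argument covers every change of scheme that is given by a convergent series.

Fourth, the heavy-quark expansion keeps its form.
We have $\cS_-=\cS e^{-Z/2}e^{-X}$, and on $W$ the last two factors act as a constant triangular matrix with unit diagonal.
Therefore
\begin{equation}
    \frac{M_H}{\mbar} = \sum_i o_i^-\,\cS_- e_i = \frac{m_\MRS}{\mbar} + \sum_{i>0} o_i^\MRS\,\cS e_i ,
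    \label{eq:hqetMRS}
\end{equation}
where the $o_i^\MRS$ follow from the $o_i^-$ by a matrix that depends neither on the hadron nor on the quark mass.
The $o_i^\MRS$ are real, because $M_H$ is real and the $\cS e_i$ are real and linearly independent.
Thus every matrix element acquires an MRS definition along with the mass.

The construction takes a simple form when no resonance occurs through order $N$, that is, when $\kappa_i-\kappa_j$ is not an integer
for $p_j<p_i\le N$.
Then $Z$ vanishes on $W$ through that order.
Suppose also that the $\kappa_i$ are real and that there are no logarithms, and write $e^{-X}f=f+\sum_{i>0}v_ie_i$.
Because $\cM f=f$, Eq.~(\ref{eq:S}) gives $\cS_-f=\cS e^{-X}f$ and $\cS_+f=\cS\cM e^{-X}f$.
These are complex conjugates, so $v_i^*=e^{2\pi i\kappa_i}v_i$.
Hence, with real constants~$a_i$,
\begin{equation}
    m_\pm = m_\MRS + \mbar\sum_{i>0} a_i\, e^{\pm i\pi\kappa_i}\,\cS e_i .
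    \label{eq:phases}
\end{equation}
This is the all-order version of Eq.~(\ref{eq:deltam}): the entire ambiguity sits in the factors $(-1)^{\kappa_i}$.

The same case shows in what sense the subtraction is minimal.
Write $e^Xf=f+\sum_{p\ge1}e^{-py}w_p$, and let $\cB_\pm$ denote Borel transforms continued above or below the axis.
Since $Zf=0$, Eq.~(\ref{eq:normal}) gives $e^D\cM e^Xf=e^Xf$.
In the Borel plane, this identity says that, for $p<z<p+1$,
\begin{equation}
    G_p(z) \equiv \cB_-f(z) + \sum_{q=1}^p \cB_-w_q(z-q) = \cB_+f(z) + \sum_{q=1}^p \cB_+[\cM w_q](z-q).
    \label{eq:G}
\end{equation}
The sum $\cS f-1$ is the Laplace integral of this piecewise function, with singular end points defined by analytic continuation in
the exponents.
Now take the first expression for $G_p$ once clockwise around $z=p$.
The terms already present in $G_{p-1}$ go from their lower to their upper continuation.
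The new term $\cB w_p$ goes to $\cB[\cM w_p]$, because $(z-p)^{-\kappa-1}$ acquires the factor $e^{2\pi i\kappa}$.
The result is the second expression, so $G_p$ is single valued around $z=p$.
All singular terms there have noninteger exponents, so they must cancel, and $G_p$ is the holomorphic part of $G_{p-1}$.
In other words, at each branch point in turn the singular part is integrated up to that point and then dropped, and only the
holomorphic part is carried on.
At $z=1$ this is the rule of Ref.~\cite{BKKV}.

Two remarks are in order.
The proof of Eqs.~(\ref{eq:normal})--(\ref{eq:hqetMRS}) is unchanged if the word ``resonant'' is applied to any set of grades that
contains zero and is closed under complex conjugation.
One may use this freedom to avoid a small denominator $1-e^{2\pi i\kappa}$.
If every grade is declared resonant, then $X=0$ and $Z=D$, and $\cS$ is the median sum~\cite{Ecalle,AS}.

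Furthermore, the integers in (A) can be replaced with any discrete additive set of positive numbers.
Instanton singularities are therefore covered as well, provided that they obey (A) and that the corresponding sectors are included
in~$W$.

\section{Pole-mass ambiguity at order $1/m_Q^2$}
\label{sec:three}

To use Eq.~(\ref{eq:phases}) through third order, we need the elements of $W$ with $p_i=3$.
We obtain them from the renormalization group, following the method applied to the leading renormalon in Ref.~\cite{Beneke94} and to
the chromomagnetic coefficient in Ref.~\cite{GN}.
We take $n_l$ massless flavors and no heavy-quark loops, as in the lattice application of Ref.~\cite{BKKV}.%
\footnote{Heavy-quark loops generate dimension-six operators of the light fields, with coefficients that start at order~$\alpha$.
They add further terms to the sum over $a$ below, which we do not list.}

The ambiguity of the pole mass is canceled by operators that mix into $\bar hh$, where $h$ is the static field.
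By heavy-quark spin symmetry, these operators must have a spin-singlet component.
In the basis of Bauer and Manohar~\cite{BM}, after use of the equations of motion, four such operators occur at order $1/m_Q^2$.
They are the time-ordered product of two kinetic operators, that of two chromomagnetic operators, the Darwin operator, and the
color-singlet four-quark operator $g^2\,\bar hh\sum_q\bar q\gamma^0q$.
We label them $\pi$, $G$, $D$, and $V$.
Their coefficients, in units of $1/m_Q^2$, are $1$, $c_F^2$, $c_D$, and~$c_V$.

At leading logarithmic order, $c_V=0$ and~\cite{BM}
\begin{equation}
    c_F = \eta^{-C_A}, \qquad c_D = c_F^2 + K\left(1-\eta^{-13C_A/6}\right), \qquad K = \frac{20C_A+32C_F}{13C_A},
    \label{eq:BM}
\end{equation}
where $\eta=[\alpha(\mu)/\alpha(m_Q)]^{1/b_0}$ and $b_0=4\pi\beta_0$.
The one-loop anomalous dimension of the operator $V$ comes only from its explicit factor $g^2$, and no other operator mixes into it at
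that order~\cite{BM}.
As functions of $m_Q$, the four coefficients are thus linear combinations of
\begin{equation}
    k_\pi = 1, \quad k_G = y^{-\psi_G}[1+\order(\alpha)], \quad k_D = y^{-\psi_D}[1+\order(\alpha)], \quad k_V = \order(\alpha^2),
    \label{eq:k}
\end{equation}
where $k_V$ contains integer powers of $\alpha$, and
\begin{equation}
    \psi_G = \frac{2C_A}{b_0}, \qquad \psi_D = \frac{13C_A}{6b_0}.
\end{equation}
Higher loops change only the power series in Eq.~(\ref{eq:k}).
Indeed, a logarithm of $y$ requires two exponents that differ by an integer.
For three colors and $n_l\le5$ we have $0<\psi_G<\psi_D<1$, so the only such pair is $(\pi,V)$.
A logarithm from this pair would require $c_V$ to feed into the coefficient of the operator $\pi$, but that coefficient is
exactly~$1$.

Let $m_\PV=\Re m_+$.
By assumption (B), the ambiguity of the pole mass takes the form
\begin{equation}
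    \Im m_+ = A_1\Lambda + A_2\frac{\Lambda^2}{m_\PV} + \frac{\Lambda^3}{m_\PV^2}\sum_{a=\pi,G,D,V}A_ak_a
        + \order(\Lambda^4/m_Q^3),
    \label{eq:Im}
\end{equation}
with real constants $A$.
Using a different sum of the pole mass in the second term would only shift $A_\pi$, and the choice of sum in the third term matters
only at the next order.
A term $e^{-py}y^\kappa$ in the imaginary part corresponds to a singularity $\Gamma(1+\kappa)(p-z)^{-1-\kappa}/\pi$.
The renormalon at $u=3/2$ is therefore a sum of three branch points, $(3-z)^{-1-\kappa_a}$ times holomorphic functions, with
\begin{equation}
    \kappa_\pi = 3b, \qquad \kappa_G = 3b-\frac{2C_A}{b_0}, \qquad \kappa_D = 3b-\frac{13C_A}{6b_0}.
    \label{eq:kappas}
\end{equation}
The operator $V$ contributes to the first of these, with a relative suppression $(3-z)^2$.

The normalizations can be computed at leading order in $1/\beta_0$.
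In that limit the ambiguities follow from the one-loop energy with a gluon mass $m_g$.
A term $m_g^{2k+1}$ yields an ambiguity proportional to $(-1)^k(e^{5/6}\Lambda)^{2k+1}$, with a factor that does not depend
on~$k$~\cite{BBZ,BBB}.
We need this energy for general $c_D$ and $c_F$.

The Darwin term gives the color charge the form factor $1-c_D\mathbf{k}^2/8m_Q^2$.
The chromomagnetic term gives the quark a magnetic moment $c_Fg\boldsymbol{\sigma}/2m_Q$, and
$(\mathbf{k}\times\boldsymbol{\sigma})^2=2\mathbf{k}^2$.
The electric and magnetic self-energies thus add up to
\begin{equation}
    \frac{g^2C_F}{2}\int\frac{d^3k}{(2\pi)^3}\,\frac{1}{\mathbf{k}^2+m_g^2}
    \left[1-\frac{c_D\mathbf{k}^2}{4m_Q^2}-\frac{c_F^2\mathbf{k}^2}{2m_Q^2}\right].
\end{equation}
The nonanalytic part follows by setting $\mathbf{k}^2=-m_g^2$ in the bracket and using the value $-m_g/4\pi$ for the remaining
integral.
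The kinetic operators add a constant to the coefficient of $m_g^2/m_Q^2$.
This constant is fixed by the total coefficient for $c_D=c_F=1$, which is $3/8$, as one reads off from the residues of the known Borel
transform, Eq.~(\ref{eq:Borel}) below.
The odd powers of $m_g$ in the energy are therefore
\begin{equation}
    \delta E = -\frac{C_F\alpha\,m_g}{2}\left[1+\frac{m_g^2}{m_Q^2}\left(-\frac38+\frac{c_D}{4}+\frac{c_F^2}{2}\right)+\cdots\right].
    \label{eq:dE}
\end{equation}

We now insert Eq.~(\ref{eq:BM}).
At fixed $y$, the anomalous dimensions of the operators $G$ and $D$ are of order $1/\beta_0$, and so are the matching corrections.
Up to relative corrections of that order, the coefficients of $k_\pi$, $k_G$, and $k_D$ in $c_F^2$ and $c_D$ can be read from
Eq.~(\ref{eq:BM}).
We find
\begin{equation}
    (A_\pi,\,A_G,\,A_D) = e^{5/3}A_1\left[\left(\frac{3-2K}{8},\;-\frac34,\;\frac K4\right)+\order(1/\beta_0)\right].
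    \label{eq:weights}
\end{equation}
For three colors $K=308/117$, and the entries are $(-0.283,\,-0.750,\,0.658)$.
None vanishes, so all three branch points are present at large $\beta_0$.
The familiar pole at $u=3/2$, with weight $-3/8$, is what remains when they merge.

Equations~(\ref{eq:BM}) and~(\ref{eq:dE}) can be tested without reference to renormalons.
Add one quark of mass $m_q$, with $\Lambda\ll m_q\ll m_Q$.
The term $m_q^3/m_Q^2$ in the pole mass is given by the same Wilson coefficients, at $\mu=m_q$, times perturbative matrix elements.
At lowest order the massive loop is a dispersive integral over $m_g$, which multiplies the three cubic terms in Eq.~(\ref{eq:dE}) by a
common factor.
We fix this factor with the two-loop result $C_FT_F\alpha^2m_q^3/4m_Q^2$~\cite{Gray}.
The leading logarithms to all orders are then
\begin{equation}
    \delta m_\pole = \frac{C_FT_F}{4}\,\alpha^2(m_q)\,\frac{m_q^3}{m_Q^2}
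    \left[\frac{2K}{3}-1+2\eta^{-2C_A}-\frac{2K}{3}\eta^{-13C_A/6}\right],
    \label{eq:LL}
\end{equation}
where $\eta$ is evaluated at $\mu=m_q$ with $n_l+1$ flavors.

With $x=m_q/m_Q$, we have $\ln\eta=-(\alpha/2\pi)\ln x$ at lowest order.
The bracket is then $1+\frac89(C_A-2C_F)(\alpha/\pi)\ln x$, and $\alpha^2(m_q)=\alpha^2[1-b_0(\alpha/\pi)\ln x]$.
Hence the coefficient of $(\alpha/\pi)^3x^3\ln x$ in the ratio of the \MSbar\ mass to the pole mass must be
\begin{equation}
    \frac{\pi^2}{4}C_FT_F\left[b_0-\frac89(C_A-2C_F)\right] = \pi^2\left(\frac{271}{162}-\frac{n_l}{9}\right)
    = 16.5103-1.0966\,n_l .
    \label{eq:check}
\end{equation}
This agrees in every printed digit with the three-loop calculation of Bekavac \emph{et al.}~\cite[Eq.~(20)]{Bekavac}.
The running coupling alone would give $16.9977$ for the first number, so the agreement tests the weights in Eq.~(\ref{eq:dE}) together
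with the anomalous dimensions.

\section{Synthesis}
\label{sec:synthesis}

We now combine the general construction with the operators just found.
For $n_l=3$,
\begin{equation}
    b=\frac{32}{81}, \qquad \kappa_\pi=\frac{32}{27}, \qquad \kappa_G=\frac{14}{27}, \qquad \kappa_D=\frac{25}{54}.
\end{equation}
None of $b$, $2b$, $\kappa_a$, $\kappa_a-b$, and $\kappa_a-2b$ is an integer, so the spin-independent sector has no resonance through
third order.
Taking $\kappa_V=3b$, which has the correct grade, Eq.~(\ref{eq:phases}) becomes
\begin{equation}
    m_\pm = m_\MRS + a_1e^{\pm i\pi b}\Lambda + a_2e^{\pm2i\pi b}\frac{\Lambda^2}{m_\MRS}
        + \frac{\Lambda^3}{m_\MRS^2}\sum_a a_ae^{\pm i\pi\kappa_a}k_a + \cdots .
    \label{eq:phases3}
\end{equation}
Its real part gives $1/m_\MRS=1/m_\PV+a_1\cos(\pi b)\Lambda/m_\PV^2+\cdots$.
Comparing the imaginary part with Eq.~(\ref{eq:Im}), we obtain
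\begin{equation}
    a_1=\frac{A_1}{\sin\pi b}, \qquad a_2=\frac{A_2}{\sin2\pi b}, \qquad
    a_\pi=\frac{A_\pi-A_1A_2\cot\pi b}{\sin3\pi b},
\end{equation}
and $a_a=A_a/\sin\pi\kappa_a$ for $a=G,D,V$.
Substituting back into the real part yields
\begin{align}
    m_\MRS = m_\PV &- A_1\cot(\pi b)\,\Lambda - A_2\cot(2\pi b)\frac{\Lambda^2}{m_\PV}
    \nonumber \\
    &- \left[\sum_aA_a\cot(\pi\kappa_a)\,k_a + \frac{A_1A_2}{2\sin\pi b\,\sin3\pi b}\right]\frac{\Lambda^3}{m_\PV^2}
    + \order(\Lambda^4/m_Q^3).
    \label{eq:explicit}
\end{align}
The first correction is that of Ref.~\cite{BKKV}, with $A_1=\pi R_0/[2^{1+b}\beta_0\Gamma(1+b)]$.
The term in $A_1A_2$ couples the first two renormalons and would be missed by subtracting each power independently.

For $n_l=3$, the cotangents of $\pi b$, $2\pi b$, $\pi\kappa_\pi$, $\pi\kappa_G$, and $\pi\kappa_D$ are $0.34$, $-1.29$, $1.52$,
$-0.06$, and $0.12$, so no small denominator appears.
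For $n_l=5$, on the other hand, $3b=522/529$ and $\cot3\pi b\approx-24$.
In that case it is better to declare this grade resonant, as described at the end of Sec.~\ref{sec:mass}.

The matrix elements follow on inserting Eq.~(\ref{eq:phases3}) into Eq.~(\ref{eq:MB}):
\begin{align}
    \Lambdabar_\MRS &= \Lambdabar_\pm + a_1e^{\pm i\pi b}\Lambda, \\
    \mu^2_{\pi,\MRS} &= \mu^2_{\pi,\pm} + 2a_2e^{\pm2i\pi b}\Lambda^2, \\
    \rho_{a,\MRS} &= \rho_{a,\pm} + a_ae^{\pm i\pi\kappa_a}\Lambda^3
        - \tfrac12\delta_{a\pi}\,a_1e^{\pm i\pi b}\Lambda\,\mu^2_{\pi,\pm}.
\end{align}
By Eq.~(\ref{eq:hqetMRS}), the left-hand sides are real and independent of the choice of sign.
Equation~(\ref{eq:MB}) then holds with each of its terms separately well defined.

The product rule, Eq.~(\ref{eq:product}), matters in practice.
The inclusive semileptonic rate is proportional to $m_\pole^5C$, and the ambiguity of order $\Lambda$ cancels between the two
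factors~\cite{NS}.
Reference~\cite{BKKV} suggested summing them separately.
With principal values this fails at second order, since $\Re(1+i\delta)^{-5}=1-15\delta^2+\cdots$ implies
\begin{equation}
    m_\PV^5\,C_\PV = \left(m_\pole^5C\right)_\PV\left[1-15A_1^2\frac{\Lambda^2}{m_\PV^2}+\cdots\right].
\end{equation}
The estimate $R_0=0.535$ for $n_l=3$~\cite{Komijani} gives $A_1\approx1.0$.
For $\Lambda=0.33$~GeV and $m_\PV=4.8$~GeV, the mismatch is about 7\%.
With Eq.~(\ref{eq:S}) there is no mismatch at any order.

It remains to ask whether a convergent series is left after all subtractions.
We can answer this at leading order in $1/\beta_0$, where the Borel transform is known and no assumption is needed.
In that limit~\cite{BB,BBB}
\begin{equation}
    m_\pole-m_\MSbar(\mu) = \frac{C_F\mbar}{4\pi\beta_0}\int_0^\infty du\,e^{-u/a}
    \left[\tau^u\Phi(u)+\frac1u\sum_{n=0}^\infty\frac{g_n}{n!}u^n\right],
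    \label{eq:Borel}
\end{equation}
where $a=\beta_0\alpha(\mu)$, $\tau=e^{5/3}\mu^2/4\mbar^2$, and, after use of the duplication formula,
\begin{equation}
    \Phi(u)=\frac{6\,\Gamma(u)\Gamma(\frac12-u)}{\sqrt\pi\,(2-u)}, \qquad
    \sum_{n=0}^\infty g_nu^n = -\frac{(3+2u)\,\Gamma(4+2u)}{3\,\Gamma(1-u)\Gamma^2(2+u)\Gamma(3+u)}.
    \label{eq:Phi}
\end{equation}
The pole $3/u$ of $\Phi$ cancels against $g_0=-3$.
The other poles have the form $\omega_j/(u_j-u)$, with
\begin{equation}
    (u_j,\omega_j) = \left(k+\tfrac12,\frac{6(-1)^k\gamma_k}{\frac32-k}\right)_{k\ge0}, \quad (2,\,8), \quad
    \left(-k,-\frac{6(-1)^k\gamma_k}{2+k}\right)_{k\ge1},
\end{equation}
and $\gamma_k=4^{-k}\binom{2k}{k}\sim(\pi k)^{-1/2}$.

Subtracting the $j$th renormalon removes $n!\,\omega_j\tau^{u_j}/u_j^{n+1}$ from the coefficient of $a^{n+1}$ in the integral.
Because $|\omega_j|$ falls like $|u_j|^{-3/2}$, the sum over $j$ diverges on the infrared side if $\tau>1$ and on the ultraviolet side
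if $\tau<1$.
The choice $\mu=\mbar$ of Ref.~\cite{BKKV} has $\tau=1.32$, so at that scale the subtractions cannot be summed.
They can be summed only for $\tau=1$, that is, for $\mu=\mu_*=2e^{-5/6}\mbar$.

At this scale, the reflection and Stirling formulas show that $\Phi=\order(|u|^{-3/2})$ on the circles $|u|=k+\frac14$.
By Cauchy's theorem, $\Phi$ then equals the sum of its pole terms, with no entire part.
All exponents vanish in the present limit, so $\cS$ is the median sum, which for simple poles is the principal value.
Integrating term by term gives
\begin{equation}
    m_\MRS = m_\MSbar(\mu_*) + \frac{C_F\mbar}{4\pi\beta_0}\left[\sum_j\omega_j\,e^{-u_j/a}\,\text{Ei}(u_j/a)
        + \sum_{n=1}^\infty\frac{g_n}{n}a^n\right].
    \label{eq:convergent}
\end{equation}
The first sum converges absolutely, since its terms behave like $\omega_ja/u_j$.
The second is the series left after all subtractions.
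The nearest singularity of the second function in Eq.~(\ref{eq:Phi}) is the pole at $u=-5/2$, so this series has radius of convergence
$|\beta_0\alpha|=5/2$.
The value of Eq.~(\ref{eq:convergent}) is the principal value already known from integral representations~\cite{BBB,Neubert95}.
Its form shows that the conjecture of Ref.~\cite{BKKV} holds in this limit, provided that the ultraviolet renormalons are subtracted
too and that the subtraction is made at~$\mu_*$.

\section{Summary and Outlook}
\label{sec:summary}

We have extended the MRS mass from the leading renormalon to all of them.
Given assumptions (A) and (B), Eq.~(\ref{eq:normal}) has a unique solution, and Eq.~(\ref{eq:mMRS}) defines a real, scale-independent
mass to all orders in $\Lambda/m_Q$.
The same summation defines every Wilson coefficient and matrix element, respects products, and needs no exception at integer
exponents.
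Away from resonances, it amounts to carrying only the holomorphic part of the Borel transform past each branch point.
Through order $\Lambda^3/m_Q^2$ the mass is given by Eq.~(\ref{eq:explicit}), with the exponents of Eq.~(\ref{eq:kappas}).

Two questions remain open.
First, we have not determined $A_2$ or the $A_a$ for a physical number of flavors.
Equation~(\ref{eq:weights}) holds at large $\beta_0$, where $A_2$ vanishes, and it is only a guide for $n_l=3$.
A numerical evaluation beyond the accuracy of Ref.~\cite{BKKV} needs these constants as input, just as the original needs~$R_0$.
Second, our statements hold order by order in $\Lambda/m_Q$.
We have shown convergence of the sum over all renormalons only at large $\beta_0$, and the conjecture of Ref.~\cite{BKKV} is undecided
in full QCD.
Models in which the pole mass can be calculated, such as that of Ref.~\cite{MS}, offer a place to study it.

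The summation $\cS$ is defined on all of $\cA$ and does not refer to a particular observable.
It therefore applies unchanged to the chromomagnetic coefficient, whose leading renormalon has recently been
normalized~\cite{AP}, and to the potentials of nonrelativistic QCD, where MRS is already in use~\cite{Assi}, whenever their series obey
(A).
Because $\cS$ is linear and multiplicative, every cancellation of renormalons between such quantities and the pole mass is preserved.

\end{document}
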